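\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\D{\mathcal D}\def\E{\mathcal E}\def\M{\mathcal M}\def\cN{\mathcal N}\def\cA{\mathcal A}
\def\eps{\varepsilon}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Conditions for Elliptic Regularity and Holmgren's Theorem in Denjoy-Carleman Classes}
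\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the microlocal elliptic regularity theorem holds in a Denjoy-Carleman class closed under differentiation if and only if the class is inverse closed. For an inverse closed class with weight sequence $k!\,m_k$ we prove that Holmgren's uniqueness theorem holds for all operators with coefficients in the class if and only if $\liminf_k \log m_k^{1/k}/\log\log k\leq 1$. In particular it holds in some non-quasianalytic classes. We also construct a quasianalytic class, not inverse closed, in which it fails.
\end{abstract}
\keywords{ultradifferentiable wavefront set, Denjoy-Carleman classes, elliptic regularity, Holmgren's theorem}
\subjclass[2020]{35A02; 35A18; 26E10; 35B60}
\maketitle

\section{Introduction}
The purpose of this paper is to determine how regular the coefficients of a linear differential operator have to be for two classical theorems to hold: the microlocal elliptic regularity theorem and Holmgren's uniqueness theorem. Regularity is measured by the Denjoy-Carleman classes $\E_\M$, where $\M=(M_k)_k=(k!\,m_k)_k$ is a weight sequence.

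H\"ormander \cite{H71} introduced the wavefront set $\WF_\M$ and proved
\begin{equation}\label{ell}
\WF_\M u\subseteq\WF_\M Pu\cup\Char P
\end{equation}
for operators $P$ with analytic coefficients. Albanese-Jornet-Oliaro \cite{AJO} allowed coefficients in classes given by weight functions. F\"urd\"os \cite[Theorem 6.1]{F} obtained \eqref{ell} for determined systems with coefficients in $\E_\M$, when $\M$ is regular and of moderate growth. F\"urd\"os-Nenning-Rainer-Schindl \cite{FNRS} extended this to weight matrices. For a single sequence their theorem still needs moderate growth, see the discussion in \cite[Section 5]{F2}. Only the non-microlocal statement is freed from this condition in \cite{F2}, and it remains a standing assumption in recent work such as \cite{BP,Li}.

Both \cite{F} and \cite{FNRS} deduce Holmgren's theorem from \eqref{ell} for quasianalytic coefficients, by the method of \cite{H71}. On the other hand Holmgren's theorem fails for smooth coefficients (Cohen \cite{Co}, Pli\'s \cite{Pl}) and for Gevrey coefficients (Leray \cite{Le}). One would therefore expect it to hold in $\E_\M$ exactly when $\E_\M$ is quasianalytic. We show that both halves of this statement are false, and we find the correct condition for all inverse closed classes. These include the regular classes of \cite{F}.

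Section \ref{sec:DC} contains the facts on weight sequences that we need. In section \ref{sec:ell} we prove that, for classes closed under differentiation, \eqref{ell} holds for all $P$ with coefficients in $\E_\M$ if and only if $\E_\M$ is inverse closed (Corollary \ref{cor:ell}). The proof is H\"ormander's, with a more economical count of derivatives.

Our main result is proved in sections \ref{sec:uniq} and \ref{sec:non}. It states (Theorem \ref{main}) that Holmgren's theorem holds in an inverse closed class $\E_\M$ if and only if
\begin{equation}\label{index}
\liminf_{k\to\infty}\frac{\log m_k^{1/k}}{\log\log k}\leq 1 .
\end{equation}
For instance it holds when $m_k^{1/k}=\log k\,(\log\log k)^{p}$ for large $k$, whatever the value of $p$, although for $p>1$ this class contains nontrivial test functions. The method of \cite{H71} cannot reach such classes. We use instead a maximum principle for an FBI transform \cite{BI} in the tangential variables. Test functions enter as in the theory of viscosity solutions \cite{CIL}, and multiple characteristics are handled by differentiating the symbol repeatedly, an idea that goes back to Bony \cite{Bo}. The counterexamples in section \ref{sec:non} superpose modes of increasing frequency, as do those of Cohen and Pli\'s. Their coefficients are obtained from Skoda's division theorem \cite{Sk}.

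Finally, in section \ref{sec:qa} we construct a quasianalytic class in which Holmgren's theorem fails. For classes that are not inverse closed we thus have a sufficient condition and a counterexample, but no characterization.

\section{Denjoy-Carleman classes}\label{sec:DC}
We write $D=-i\partial$, and $\Omega$ is an open subset of $\R^n$. The letters $C,c$ stand for positive constants that may change from line to line.

By a \emph{weight sequence} we mean a positive sequence $\M=(M_k)_k$ with $M_0=1$ and $M_k^2\leq M_{k-1}M_{k+1}$, such that $m_k=M_k/k!$ satisfies $\inf_{k\geq1} m_k^{1/k}>0$. Then $M_k^{1/k}$ increases and $M_jM_k\leq M_{j+k}$. The class $\E_\M(\Omega)$ consists of the smooth functions $b$ with $|\partial^\alpha b|\leq C^{|\alpha|+1}M_{|\alpha|}$ on each compact set. It is an algebra containing the analytic functions. By the Denjoy-Carleman theorem \cite[Theorem 1.3.8]{H} it is quasianalytic if and only if $\sum M_k^{-1/k}=\infty$. Closedness under differentiation corresponds to the condition
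\begin{equation}\label{dc}
M_{k+1}\leq C^{k+1}M_k .
\end{equation}
The sequence is \emph{regular} if it satisfies \eqref{dc}, $m_1=1$, $m_k^{1/k}\to\infty$ and $(m_k)_k$ is logarithmically convex. It has \emph{moderate growth} if $M_{j+k}\leq C^{j+k+1}M_jM_k$.

\begin{Def}
We put
\[
L_k=\max\bigl\{1,m_1,m_2^{1/2},\dots,m_k^{1/k}\bigr\},\qquad
\gamma(\M)=\liminf_{k\to\infty}\frac{\log L_k}{\log\log k}.
\]
A smooth function $b$ belongs to $\E^\circ_\M(\Omega)$ if for every compact $K\subset\Omega$ there is $C$ with
\begin{equation}\label{circ}
|\partial^\alpha b(x)|\leq C^{|\alpha|+1}\alpha!\,L_k^{|\alpha|},\qquad x\in K,\quad |\alpha|\leq k,\quad k\geq 1.
\end{equation}
\end{Def}
Clearly $\E_\M\subseteq\E_\M^\circ$. Analytic bounds up to a finite order, as in \eqref{circ}, are also used by Li \cite{Li}.

\begin{Lem}\label{taylor}
Condition \eqref{circ} holds for some $C$ if and only if, for some $C$, the Taylor polynomial of $b$ of any degree $k$ at any $x\in K$ is bounded by $C$ on the complex polydisc of radius $1/(CL_k)$ about $x$. The class $\E_\M^\circ$ is an algebra, and it is stable under analytic substitutions and under inversion of nowhere vanishing functions.
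\end{Lem}
\begin{proof}
The equivalence follows from the geometric series and Cauchy's inequalities. If we shrink the radius by a fixed factor, the Taylor polynomials stay as close to their central values as we please, by the Schwarz lemma. Multiplying them, inverting them or substituting an analytic map therefore gives holomorphic functions that are uniformly bounded on polydiscs of radius $1/(CL_k)$. These have the same $k$-jets as the functions to be estimated, and Cauchy's inequalities give \eqref{circ}.
\end{proof}

For $\M=\cN$ the next result is known, see Rudin \cite{Ru} and Rainer-Schindl \cite{RS}.

\begin{Prop}\label{inv}
Let $\M$ and $\cN=(N_k)_k=(k!\,n_k)_k$ be weight sequences. Then $1/b\in\E_\cN(\R)$ for every nowhere vanishing $b\in\E_\M(\R)$ if and only if
\begin{equation}\label{LN}
L_k\leq Cn_k^{1/k},\qquad k\geq1.
\end{equation}
In particular $\E_\M$ is inverse closed if and only if $L_k\leq Cm_k^{1/k}$. This holds for every regular $\M$.
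\end{Prop}
\begin{proof}
If \eqref{LN} holds then $\E_\M^\circ\subseteq\E_\cN$ and Lemma \ref{taylor} applies. For the converse put $\mu_j=M_{j+1}/M_j$ and $\theta(x)=\sum_{j\geq0}M_j(2\mu_j)^{-j}e^{2i\mu_jx}$. Since $M_j\mu_j^{l-j}\leq M_l$, we have $|\theta^{(l)}|\leq 2^{l+1}M_l$. Also $i^{-l}\theta^{(l)}(0)\geq M_l$. Hence $v=1/(3-\theta)=\sum_r3^{-r-1}\theta^r$ satisfies $|v^{(jr)}(0)|/(jr)!\geq 3^{-r-1}m_j^r$. If $v\in\E_\cN$, it follows that $m_j^{1/j}\leq Cn_{jr}^{1/(jr)}$ for all $j,r\geq1$. Given $j\leq k$, choose $r$ with $k/2\leq jr\leq k$. As $N_k^{1/k}$ increases, $n_{jr}^{1/(jr)}\leq Cn_k^{1/k}$, which proves \eqref{LN}. For regular $\M$ the sequence $m_k^{1/k}$ increases.
\end{proof}

\begin{Ex}\label{ex}
Let $\cN^\sigma$ be given by $N_k^\sigma=k!\,(\log(k+e))^{\sigma k}$, $\sigma>0$. Then $\gamma(\cN^\sigma)=\sigma$, and the class is quasianalytic exactly for $\sigma\leq1$. If $m_k^{1/k}=\log k\,(\log\log k)^p$ for large $k$, then $\gamma(\M)=1$ for every $p$, but the class is quasianalytic only for $p\leq1$.
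\end{Ex}

\section{Elliptic regularity}\label{sec:ell}
From now on $P=\sum_{|\alpha|\leq m}a_\alpha(x)D^\alpha$ is a $\nu\times\nu$ system with principal symbol $p$, and $\Char P$ is the set of $(x,\xi)$ with $\xi\neq0$ and $\det p(x,\xi)=0$.

Let $\cN$ be a weight sequence satisfying \eqref{dc}. Recall that $(x_0,\xi_0)\notin\WF_\cN u$ if there is a bounded sequence $u_k$ in $\E'$, equal to $u$ on a fixed neighbourhood of $x_0$, such that $|\xi|^k|\hat u_k(\xi)|\leq C^{k+1}N_k$ on a fixed conic neighbourhood of $\xi_0$. One has $\WF_\cN u=\emptyset$ if and only if $u\in\E_\cN$ \cite[Theorem 8.4.5]{H}.

\begin{Thm}\label{thm:ell}
Let $\M$, $\cN$ be weight sequences, with $\cN$ satisfying \eqref{dc}. The inclusion
\[
\WF_\cN u\subseteq\WF_\cN Pu\cup\Char P
\]
holds for all systems $P$ with coefficients in $\E_\M$ and all distributions $u$ if and only if \eqref{LN} holds.
\end{Thm}
\begin{proof}
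For necessity, let $P$ be multiplication by a nowhere vanishing $b\in\E_\M(\R)$, take $u=1/b$ and use Proposition \ref{inv}.

Assume \eqref{LN}, and put $\Lambda=\Lambda_k=C_0N_k^{1/k}$ with $C_0$ so large that $\Lambda\geq kL_k$. Let $f=Pu$ and $(x_0,\xi_0)\notin\WF_\cN f\cup\Char P$. Choose a compact neighbourhood $K$ of $x_0$, a closed conic neighbourhood $V$ of $\xi_0$, a conic neighbourhood $V'$ of $V$ and an integer $\mu$ with the following properties. The symbol $p$ is invertible on $K\times V$, the order of $u$ near $K$ is at most $\mu$, and there are $f_k\in\E'$, equal to $f$ near $K$, with
\[
|\hat f_k(\xi)|\leq C(1+|\xi|)^\mu\ \text{ on }\R^n,\qquad |\hat f_k(\xi)|\leq (C\Lambda/|\xi|)^k\ \text{ on }V'.
\]
Let $(\chi_k)$ be a bounded sequence in $\D(K)$, equal to $1$ on a fixed neighbourhood of $x_0$, with $|D^\alpha\chi_k|\leq C^{|\alpha|+1}k^{|\alpha|}$ for $|\alpha|\leq k$ \cite[Theorem 1.4.2]{H}.

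We follow \cite[Theorem 8.6.1]{H}. Let $B(x,\xi)$ be the inverse of $p(x,\xi)^T$. Then
\[
e^{ix\xi}P^t\bigl(e^{-ix\xi}Bw\bigr)=\sum_\alpha(\xi-D)^\alpha\bigl(a_\alpha^TBw\bigr)=w-R_1w-\dots-R_mw .
\]
Here $R_j$ is a finite sum of operators $w\mapsto D^\beta(b\,w)$ with $|\beta|\leq j$ and $b(x,\xi)$ homogeneous of degree $-j$ in $\xi$. By Lemma \ref{taylor}, $B$ and all the $b$ satisfy \eqref{circ} uniformly for unit vectors $\xi\in V$.

For a basis vector $e\in\C^\nu$ put $w_0=\chi_ke$ and $w_j=\sum_{1\leq l\leq\min(j,m)}R_lw_{j-l}$. We claim that
\begin{equation}\label{words}
|D^\beta w_j|+|\xi|^m|D^\beta(Bw_j)|\leq C^k\Lambda^{j+|\beta|}|\xi|^{-j},\qquad j+|\beta|\leq k,
\end{equation}
and that each $R_lw_{j-l}$ obeys the same bound as $w_j$.

Indeed, let $|\xi|=1$. Each of these expressions is a sum of at most $C^j$ terms, obtained from $\chi_ke$ by at most $j+1$ multiplications and at most $j+|\beta|\leq k$ differentiations. To evaluate such a term at a point we may replace all the functions by their Taylor polynomials of degree $k$. On a polydisc of radius $r=1/(CL_k)$ the polynomials of the multipliers are bounded by $C$, and that of $\chi_k$ by $C^k$. Shrinking the radius by $r/k$ at each differentiation, we pay a factor $k/r\leq C\Lambda$ each time. This proves the claim.

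Let $d=m+n+\mu+1$, $k\geq2d$, $J=k-d$ and $\rho=\sum_{j\leq J<j+l}R_lw_j$. Then
\begin{equation}\label{param}
e\cdot\widehat{\chi_ku}(\xi)=\sum_{j\leq J}\bigl\langle f,e^{-ix\xi}Bw_j\bigr\rangle+\bigl\langle u,e^{-ix\xi}\rho\bigr\rangle .
\end{equation}
Let $\xi\in V$ and $|\xi|\geq\Lambda$. By \eqref{words} the last term is at most $C^k|\xi|^\mu(\Lambda/|\xi|)^J$.

In the sum we treat each $j$ separately and use only $k-j$ derivatives of $v=Bw_j$. It is this that makes moderate growth unnecessary. By \eqref{words},
\[
|\hat v(\eta)|\leq C^k(\Lambda/|\xi|)^j(1+|\eta|/\Lambda)^{j-k},\qquad k-j>n+\mu .
\]
The $j$-th term equals $(2\pi)^{-n}\int\hat f_k(\xi-\eta)\cdot\hat v(\eta)\,d\eta$. Choose $c<1$ so that $\xi-\eta\in V'$ when $|\eta|\leq c|\xi|$. This region contributes at most $C^k\Lambda^n(\Lambda/|\xi|)^k$. Its complement contributes at most
\[
C^k(\Lambda/|\xi|)^j\Lambda^{k-j}\int_{|\eta|>c|\xi|}|\eta|^{\mu+j-k}\,d\eta\leq C^k|\xi|^{\mu+n}(\Lambda/|\xi|)^k .
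\]
So \eqref{param} gives $|\xi|^{k-2d}|\widehat{\chi_ku}(\xi)|\leq C^kN_k$. For $|\xi|\leq\Lambda$ the same bound holds because $\chi_ku$ is bounded in $\E'$ and of order $\mu$. By \eqref{dc}, the sequence $u_k=\chi_{k+2d}u$ shows that $(x_0,\xi_0)\notin\WF_\cN u$.
\end{proof}

\begin{Cor}\label{cor:ell}
Let $\M$ satisfy \eqref{dc}. Then \eqref{ell} holds for all systems with coefficients in $\E_\M$ if and only if $\E_\M$ is inverse closed.
\end{Cor}
This covers every regular sequence, also those that grow like $k!\,2^{k^2}$. Since the statement is local, it shows that \cite[Theorem 6.1]{F}, on vector bundles, holds without moderate growth.

\section{Uniqueness theorems}\label{sec:uniq}
\begin{Def}
\emph{Holmgren's theorem holds for $P$} if every distribution solution of $Pu=0$ that vanishes, near a point $x_0$, on one side of a $\mathcal C^1$-hypersurface non-characteristic at $x_0$, vanishes in a neighbourhood of $x_0$. It \emph{holds in $\E_\M$} if it holds for all systems with coefficients in $\E_\M$, in all dimensions.
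\end{Def}
For a closed set $F$, let $N_e(F)$ be the set of points $(x_0,d\varphi(x_0))$ with $x_0\in F$, $\varphi\in\mathcal C^2$ real, $d\varphi(x_0)\neq0$ and $\varphi\leq\varphi(x_0)$ on $F$ near $x_0$. By \cite[Proposition 8.5.8]{H}, the points obtained in this way from $\mathcal C^1$-functions lie in $\overline{N_e(F)}$, and the projection of $N_e(F)$ is dense in $\partial F$.

\begin{Thm}\label{thm:uniq}
Let $P$ be a $\nu\times\nu$ system of order $m\geq1$ with coefficients in $\E_\M$, where $\M$ is any weight sequence. Put $\ell=m\nu$ and suppose that
\[
\gamma(\M)<\sigma:=1+\ell^{-1}2^{-\ell^2-1}.
\]
Then $\overline{N_e(\supp u)}\subseteq\Char P$ for every distribution $u$ with $Pu=0$. In particular Holmgren's theorem holds for $P$.
\end{Thm}

The set $\Char P$ is closed. We may therefore assume that some $(x_0,\xi_0)\in N_e(\supp u)$ is non-characteristic, and look for a contradiction. We begin with a periodic version of Holmgren's lens. Let $d=n-1$.

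\begin{Lem}\label{lens}
Under this assumption there are a compact set $K\subset\R^d$ and a distribution $u$ on $(-1,2)\times\R^d$ with $(\frac12,0)\in\supp u\subseteq[\frac12,2)\times K$ and
\begin{equation}\label{evol}
\partial_t^mu=\sum_{j<m,\ j+|\alpha|\leq m}b_{j\alpha}(t,x)D_x^\alpha\partial_t^ju ,
\end{equation}
where the $b_{j\alpha}\in\E_\M^\circ$ are $2\pi$-periodic in $x$. Moreover $u\in\mathcal C^m([0,1];H^{-\mu}(\R^d))$ for some integer $\mu$.
\end{Lem}
\begin{proof}
Take linear coordinates $y=(y_0,y')$ centred at $x_0$ with $y_0=-\xi_0\cdot(x-x_0)$. Near $0$ we have $y_0\geq-C|y|^2$ on $\supp u$. In the coordinates $T=y_0+(C+1)|y|^2$, $X=y'$, the support lies in $\{T\geq|X|^2\}$ and $dT$ is non-characteristic at $0$. For small $\eps>0$ substitute
\[
X_j=\eps\sin x_j,\qquad T=\eps^2\bigl(t\varrho(x)-\tfrac12\bigr),\qquad \varrho(x)=\prod_j\cos^2x_j .
\]
This is a diffeomorphism for $|x_j|<\pi/2$, $-1<t<2$. On the support of the pullback of $u$ we have $t\varrho\geq\frac12$, so we can extend the pullback by zero in $x$. With $\omega=\eps^2\varrho$,
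\[
\omega\partial_T=\partial_t,\qquad \omega\partial_{X_j}=\frac{\eps\varrho}{\cos x_j}\bigl(\partial_{x_j}+2t\tan x_j\,\partial_t\bigr).
\]
The coefficients of these vector fields $V$, and the functions $V\omega/\omega$, are polynomials in $t$, $\sin x_j$ and $\cos x_j$. The identity $\omega^{r+1}\partial_i\partial^\alpha=(V-rV\omega/\omega)\,\omega^r\partial^\alpha$, where $V=\omega\partial_i$ and $|\alpha|=r$, shows that $\omega^mP$ extends to a periodic operator with coefficients in $\E_\M^\circ$. Its coefficient of $D_t^m$ is $p(T,X;1,O(\eps))$, which is invertible everywhere. Dividing by it gives \eqref{evol}, by Lemma \ref{taylor}.

Finally, if $(u,\dots,\partial_t^{m-1}u)$ is locally of class $H^r$ in $t$ with values in $H^s$, then by \eqref{evol} it is of class $H^{r+1}$ with values in $H^{s-m}$. Iteration gives the last assertion.
\end{proof}

Let $\cA(t,x,\xi)$ be the $\ell\times\ell$ companion matrix of \eqref{evol}. It maps $(W_0,\dots,W_{m-1})\in(\C^\nu)^m$ to
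\[
\Bigl(W_1,\dots,W_{m-1},\sum_{j+|\alpha|=m}b_{j\alpha}\xi^\alpha W_j\Bigr).
\]
Its eigenvalues are homogeneous of degree one in $\xi$. For a large integer $k$ we put
\[
h=\frac1{\log k},\qquad a=h^\sigma,\qquad A=\frac{a}{16h^2},\qquad \eta=aA=\frac{h^{2\sigma-2}}{16},\qquad \lambda(t)=k^{1-t/2}.
\]
Since $\gamma(\M)<\sigma$, there is a sequence of $k\to\infty$ along which $aL_k\to0$. From now on $k$ is a large member of this sequence, and constants do not depend on $k$.

The regularity of the coefficients is used only through the following estimate. By \eqref{circ}, the Fourier coefficients in $x$ of $b=b_{j\alpha}$ satisfy $|\hat b(t,q)|\leq C(CrL_k/|q|)^r$ for $1\leq r\leq k$. Choosing $r$ to be a small multiple of $\min(|q|,k)/L_k$ gives $|\hat b(t,q)|\leq C\exp(-c\min(|q|,k)/L_k)$. The $\hat b(t,q)$ also decrease rapidly. Taking a geometric mean we obtain, for any fixed $B$ and $r$ and for large $k$,
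\begin{equation}\label{four}
|\hat b(t,q)|\leq C_r(1+|q|)^{-r}e^{-Ba\min(|q|,k)},\qquad q\in\Z^d,\quad 0\leq t\leq1,
\end{equation}
where $C_r$ does not depend on $B$.

For $v\in\E'(\R^d)$ let $\mathfrak F_\lambda v(x,\xi)=\langle v(y),e^{-i\xi(y-x)-\lambda|y-x|^2/2}\rangle$. This function is entire in $\xi$, and direct computation gives
\begin{gather}
|\mathfrak F_\lambda v(x,\xi+i\theta)|=e^{|\theta|^2/(2\lambda)}|\mathfrak F_\lambda v(x+\theta/\lambda,\xi)|,\qquad \xi,\theta\in\R^d,\label{F1}\\
\mathfrak F_\lambda(D_jv)=(\xi_j+\lambda\partial_{\xi_j})\mathfrak F_\lambda v,\qquad \partial_\lambda\mathfrak F_\lambda v=\tfrac12\Delta_\xi\mathfrak F_\lambda v,\label{F2}\\
\mathfrak F_\lambda(bv)(x,\xi)=\sum_q\hat b(q)e^{iqx}\,\mathfrak F_\lambda v(x,\xi-q)\qquad\text{for periodic }b.\label{F3}
\end{gather}
Put $W_j(t,x,\xi)=\lambda(t)^{-j}\mathfrak F_{\lambda(t)}(\partial_t^ju(t))(x,\xi)$ and $W=(W_0,\dots,W_{m-1})$. After enlarging $K$ we have
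\begin{equation}\label{apriori}
|W(t,x,\xi)|\leq C(k+|\xi|)^\mu e^{-\lambda(t)\dist(x,K)^2/4},\qquad 0\leq t\leq1.
\end{equation}
The same bound with $\mu+m$ in place of $\mu$ holds for the transforms of $D^\alpha\partial_t^ju$, $j+|\alpha|\leq m$.

We shall prove that for large $k$
\begin{equation}\label{goal}
\Psi:=\log|W(t,x,\xi)|-a|\xi|+a\lambda(t)\leq3a\sqrt k\qquad\text{on }[0,1]\times\R^{2d}.
\end{equation}
This implies the theorem. Indeed,
\[
\hat u(t,\xi)=\Bigl(\frac{\lambda(t)}{2\pi}\Bigr)^{d/2}\int e^{-i\xi x}W_0(t,x,\xi)\,dx .
\]
Fix $t<1$ and $\xi$. Using \eqref{goal} for $\dist(x,K)\leq1$ and \eqref{apriori} elsewhere, we see that the right-hand side tends to $0$ as $k\to\infty$. So $u=0$ for $0<t<1$, contrary to Lemma \ref{lens}.

Suppose that \eqref{goal} fails. By \eqref{apriori}, $\Psi$ attains its maximum at some point $(t_*,x_*,\xi_*)$, and $t_*\geq\frac12$. Put $\Lambda=\lambda(t_*)$. Since \eqref{apriori} gives $\log|W|\leq a\sqrt k+a|\xi|/2$, we have $\Lambda\geq2\sqrt k+|\xi_*|/2$. Hence $|\xi_*|\leq2\Lambda$ and $I=[t_*-h,t_*+h]\subseteq[0,1]$. On $I$ we have $\Lambda/2\leq\lambda\leq2\Lambda$ and $\lambda''\geq\Lambda/(8h^2)$.

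For $z=(x,\zeta)\in\R^{2d}$ put $g(t,z)=\Lambda^{-1}\log|W(t,x,\Lambda\zeta)|$. Let $z_*=(x_*,\xi_*/\Lambda)$ and $s_*=a/(2h)$. Then $g(t_*,z_*)\geq-a$, because $\Psi>0$ at the maximum.

\begin{Def}
Let $0\leq j\leq\ell^2$. A triple $(t_0,z_0,s_0)$ is a \emph{contact of level $j$} if
\begin{equation}\label{contact}
g(t,z)\leq g(t_0,z_0)+s_0(t-t_0)-2^{-j}A(t-t_0)^2+2^ja|z-z_0|\qquad\text{on }I\times\R^{2d},
\end{equation}
and if $|t_0-t_*|\leq2^{j+1}a$, $|z_0-z_*|\leq j\eta$ and $|s_0-s_*|\leq3j\eta$.
\end{Def}
The maximality of $\Psi$ and the bound on $\lambda''$ show that $(t_*,z_*,s_*)$ is a contact of level $0$. A contact of level $j<\ell^2$ is also one of level $j+1$. At every contact $|s_0|\leq1$ and $|\zeta_0|\leq3$. Putting $(t,z)=(t_*,z_*)$ in \eqref{contact}, we also get $g(t_0,z_0)\geq-Ca$.

The next lemma says that the slope at a contact is almost characteristic.

\begin{Lem}\label{slope}
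At every contact, $\cA(t_0,z_0)$ has an eigenvalue $\tau$ with $|\real\tau-s_0|\leq Ca^{1/\ell}$.
\end{Lem}
\begin{proof}
Write $z_0=(x_0,\xi_0/\Lambda)$ and let $|t-t_0|\leq a^2$, so that $t\in I$. Put $E=E(t)=|W(t_0,x_0,\xi_0)|e^{\Lambda s_0(t-t_0)}$. Then $E\geq e^{-Cak}$. By \eqref{contact} and \eqref{F1},
\[
|W(t,x_0,\xi+i\theta)|\leq E\exp\bigl(Ca|\xi-\xi_0|+Ca|\theta|+|\theta|^2/\Lambda\bigr).
\]
Since $a^2\Lambda\geq1$, Cauchy's inequalities on polydiscs of radius $1/a$ give
\begin{equation}\label{cauchy}
|\partial_\xi^\beta W(t,x_0,\xi)|\leq C_\beta\,a^{|\beta|}E\,e^{Ca|\xi-\xi_0|},\qquad\xi\in\R^d.
\end{equation}

Fix a term $b\,D^\alpha\partial_t^ju$ of \eqref{evol}. By \eqref{F2},
\[
V(\xi):=\lambda^{-j}\mathfrak F_\lambda(D^\alpha\partial_t^ju)(x_0,\xi)=(\xi+\lambda\partial_\xi)^\alpha W_j(t,x_0,\xi).
\]
Apart from $\xi^\alpha W_j$, every term on the right either contains a derivative of $W_j$ or has degree less than $|\alpha|$ in $(\xi,\lambda)$. As $1/\Lambda\leq a$, the estimate \eqref{cauchy} and the mean value theorem give
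\[
|V(\xi_0-q)-\xi_0^\alpha W_j(t,x_0,\xi_0)|\leq Ca\Lambda^{|\alpha|}(1+|q|)^{m+1}e^{Ca|q|}E .
\]
We use this for $|q|\leq k$. For $|q|>k$ the left-hand side is at most $C|q|^{\mu+m}$, by \eqref{apriori}. Now apply \eqref{F3} and \eqref{four}, with $B$ larger than the constants in the exponents above. The terms with $|q|>k$ contribute $O(e^{-Bak})=O(aE)$, and we obtain
\[
\lambda^{-j}\mathfrak F_\lambda(bD^\alpha\partial_t^ju)(x_0,\xi_0)=b(t,x_0)\xi_0^\alpha W_j(t,x_0,\xi_0)+O(a\Lambda^{|\alpha|}E).
\]
By \eqref{evol} it follows that $W_m=\sum_{j+|\alpha|=m}b_{j\alpha}(\xi_0/\lambda)^\alpha W_j+O(aE)$ at $(t,x_0,\xi_0)$. Furthermore, by \eqref{F2},
\[
\partial_tW_j=\lambda W_{j+1}+\lambda'\bigl(\tfrac12\Delta_\xi-j/\lambda\bigr)W_j=\lambda W_{j+1}+O(a\Lambda E),
\]
where we used \eqref{cauchy}, $|\lambda'|\leq\Lambda/h$ and $a\leq h$.

The matrix $\mathcal B(t)=(\lambda(t)/\Lambda)\,\cA(t,x_0,\xi_0/\lambda(t))$ is bounded, varies by $O(a^2/h)=O(a)$, and at $t_0$ has the same eigenvalues as $\cA(t_0,z_0)$. So $Y(t)=W(t,x_0,\xi_0)/E(t)$ satisfies
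\[
Y'=\Lambda(\mathcal B(t_0)-s_0)Y+O(a\Lambda),\qquad |Y|\leq1,\qquad|Y(t_0)|=1 .
\]
Let $\rho\leq C$ be the minimum of $|\real\tau-s_0|$ over the eigenvalues. We may assume $\rho\geq a$, and that $\mathcal B(t_0)$ is upper triangular, after a unitary change of basis.

Consider a scalar equation $y'=\Lambda(\tau-s_0)y+\Lambda r$ with $|y|\leq1$ and $|r|\leq\delta$ on an interval. Integrate it in the direction in which the homogeneous solutions decay. This gives $|y|\leq\delta/\rho+e^{-\Lambda\rho a^2/\ell}\leq\delta/\rho+a$ on the interval shortened by $a^2/\ell$ at both ends. Applying this to the components of $Y$, from the last to the first, we find $1=|Y(t_0)|\leq Ca\rho^{-\ell}$.
\end{proof}

On the other hand, the slope can be changed by much more than the point of contact moves.

\begin{Lem}\label{move}
Let $(t_0,z_0,s_0)$ be a contact of level $j<\ell^2$ and let $0<\delta\leq\eta$. Then there is a contact $(t_1,z_1,s_1)$ of level $j+1$ with
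\[
\delta\leq s_1-s_0\leq3\delta,\qquad|t_1-t_0|\leq2^{j+1}\delta/A,\qquad|z_1-z_0|\leq\delta^2/\eta .
\]
\end{Lem}
\begin{proof}
Put $A'=2^{-j}A$ and $a'=2^ja$, so that $a'A'=\eta$. On $I\times\R^{2d}$ consider
\[
g(t,z)-g(t_0,z_0)-(s_0+\delta)(t-t_0)+\tfrac12A'(t-t_0)^2-2a'|z-z_0| .
\]
This function vanishes at $(t_0,z_0)$. By \eqref{contact} it is at most $-\delta(t-t_0)-\frac12A'(t-t_0)^2-a'|z-z_0|$. It therefore attains its maximum at a point $(t_1,z_1)$ with $0\leq t_0-t_1\leq2\delta/A'$ and $a'|z_1-z_0|\leq\delta^2/(2A')$. Maximality and the triangle inequality give \eqref{contact} at level $j+1$, with $s_1=s_0+\delta+A'(t_0-t_1)$. The conditions on the distance to $(t_*,z_*,s_*)$ follow from $\delta\leq\eta=aA$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:uniq}]
The function
\[
f(t,z,s)=\det\Bigl(s-\tfrac12\bigl(\cA(t,z)\otimes1+1\otimes\overline{\cA(t,z)}\bigr)\Bigr)
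\]
is a monic polynomial of degree $\ell^2$ in $s$, whose zeros include the real parts of the eigenvalues of $\cA(t,z)$. All its derivatives are bounded for $t\in[0,1]$, $|\zeta|\leq3$, $|s|\leq1$. By Lemma \ref{slope}, $|f|\leq Ch^{1/\ell}$ at every contact. By the choice of $\sigma$, the power $\eta^{2^{\ell^2}}$ is a constant multiple of $h^{1/\ell}$.

We claim that for $0\leq j\leq\ell^2$ there is a contact of level $j$ at which
\[
|\partial_s^{\ell^2-j}f|\geq\eps_j:=c_j\,\eta^{2^j-1},
\]
with constants $0<c_j\leq1$. This is clear for $j=0$. Suppose that it holds at $(t_0,z_0,s_0)$ for some $j<\ell^2$, and put $\phi=\partial_s^{\ell^2-j-1}f$. Apply Lemma \ref{move} with $\delta=c'\eta\eps_j$. By Taylor's formula,
\[
|\phi(t_1,z_1,s_1)-\phi(t_0,z_0,s_0)|\geq\eps_j\delta-C\bigl(\delta^2+\delta^2/\eta+\delta/A\bigr).
\]
We have $1/(A\eps_j)=a/(\eta\eps_j)\leq Ch^{1-1/(2\ell)}\to0$. So the right-hand side is at least $\eps_j\delta/2$ if $c'$ is small. At one of the two contacts, both of level $j+1$, we then have $|\phi|\geq c'\eta\eps_j^2/4$. This proves the claim.

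For $j=\ell^2$ we obtain a contact with $|f|\geq ch^{1/\ell}/\eta$. As $\eta\to0$, this is impossible for large $k$. Hence \eqref{goal} holds.
\end{proof}

\begin{Cor}\label{cor:uniq}
If $\gamma(\M)\leq1$, then Holmgren's theorem holds in $\E_\M$. Moreover, a solution of an elliptic system $Pu=0$ with coefficients in $\E_\M$ on a connected open set vanishes identically if it vanishes on a nonempty open subset.
\end{Cor}
\begin{proof}
Theorem \ref{thm:uniq} applies for every $\ell$. In the elliptic case it gives $N_e(\supp u)=\emptyset$, so $\supp u$ has no boundary.
\end{proof}

\begin{Rem}
Suppose that \eqref{LN} holds for some quasianalytic $\cN$. Then $\gamma(\M)\leq1$, since otherwise $\sum N_k^{-1/k}$ would converge. So Corollary \ref{cor:uniq} contains the Holmgren theorem of \cite{F}. It also covers every quasianalytic Roumieu class given by a weight matrix and closed under composition, because there each $\M$ satisfies \eqref{LN} with another member $\cN$ of the matrix, see \cite[Section 2]{FNRS}. By Example \ref{ex} it covers non-quasianalytic classes as well.
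\end{Rem}

\section{Non-uniqueness in the logarithmic classes}\label{sec:non}
We shall use the following case of Skoda's theorem \cite[Th\'eor\`eme 1]{Sk}. Let $G\subseteq\C^3$ be pseudoconvex, let $\psi$ be plurisubharmonic on $G$, and let $f$ and $g=(g_1,\dots,g_N)$, $N\geq4$, be holomorphic on $G$. If $\int_G|f|^2|g|^{-14}e^{-\psi}<\infty$, then $f=\sum b_jg_j$ with holomorphic $b=(b_1,\dots,b_N)$ satisfying $\int_G|b|^2|g|^{-12}e^{-\psi}<\infty$.

\begin{Thm}\label{thm:non}
Let $\sigma>1$. Near the origin of $\R^3_{t,x_1,x_2}$ there are a scalar operator $P$ and a function $u\in\E_{\cN^\sigma}$ such that $Pu=0$, $\supp u=\{t\geq0\}$ and the plane $t=0$ is non-characteristic. The principal part of $P$ has polynomial coefficients, and the other coefficients lie in $\E_{\cN^\sigma}$.
\end{Thm}
\begin{proof}
Choose an odd $m\geq3$ with $q=1+1/m<\sigma$, and define $\kappa>0$ by $(1+\kappa)q=\sigma$. We use a small parameter $\eps$, and then a parameter $R$ that is large in terms of $\eps$. Constants depend on $\eps$ only where indicated.

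\emph{The model operator.} The entire function $Y(s)=\int_\R e^{is\tau-\tau^{m+1}}d\tau$ solves $(m+1)D^mY=isY$, and
\begin{equation}\label{Y}
|Y(s)|\leq Ce^{-c|\real s|^q+C|\imag s|^q},\qquad\sum_{j<m}|Y^{(j)}(s)|\geq ce^{-C|s|^q}.
\end{equation}
For the first bound move the contour to $\imag\tau=\pm c|\real s|^{1/m}$. For the second put $H=1+|s|^{1/m}$. On the segment from $0$ to $s$ the vector $(H^{-j}Y^{(j)})_{j<m}$ solves a linear system whose matrix has norm at most $CH$. Since $Y(0)>0$, Gronwall's inequality gives the bound.

Put $F(\rho)=e^\rho\rho^{-\sigma}$, and fix $r_*\geq1$ with $F\geq1$ on $[r_*,\infty)$. For the integers $k$ with $r_k:=\eps k\geq r_*$ let $\lambda_k=e^{r_k}$, $t_k=r_k^{-\kappa}$, $F_k=F(r_k)$ and
\[
U_k=e^{i\lambda_k(x_1+t_kx_2)}\,Y\bigl(\lambda_k^{1/q}(t-t_k)\bigr).
\]
All $U_k$ are annihilated by $P_0=(m+1)D_t^m-i(tD_1-D_2)D_1^{m-1}$.

\emph{The complex domains.} Write $t=r^{-\kappa}$ and $\rho=\real r$. Define domains in $\C^3_{t,x}$ by the following conditions, for $l=1,2$:
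\begin{align*}
G&:\quad\rho>R,\quad|\imag r|<\eps,\quad|\real x_l|<2,\quad|\imag x_l|<\eps\real(r^{-\sigma}),\\
G'&:\quad\rho>R-1,\quad|\imag r|<2\eps,\quad|\imag x_l|<2\eps\rho^{-\sigma}.
\end{align*}
The domain $G$ is bounded. It is pseudoconvex because $|\imag x_l|-\eps\real(r^{-\sigma})$ is plurisubharmonic. Each point of $G$ is the centre of a polydisc of radius $c_\eps\rho^{-\sigma}$ in $G'$, on which $\rho$ varies by at most $1/4$.

On $G'$ we have $|t-\rho^{-\kappa}|\leq C\eps\rho^{-1-\kappa}$. If $|\rho-r_k|\geq3/4$, then $|\rho^{-\kappa}-t_k|\geq c\rho^{-1-\kappa}$. Put $E_k=\lambda_k\rho^{-\sigma}=e^{r_k-\rho}F(\rho)$. For small $\eps$, \eqref{Y} gives
\begin{equation}\label{U}
|U_k|\leq Ce^{C\eps E_k}\ \text{ on }G',\qquad|U_k|\leq Ce^{-cE_k}\ \text{ if }|\rho-r_k|\geq3/4 .
\end{equation}
Note that $E_k$, $F_k$ and $F(\rho)$ are comparable when $|\rho-r_k|\leq3$.

\emph{The solution.} We use the holomorphic cut-off functions
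\[
\chi_k=c_k\int_{r-r_k-2}^{+\infty}e^{-F_k(e^v-1-v)}\,dv ,
\]
where $c_k\leq CF_k^{1/2}$ normalizes the integral over $\R$ to $1$. For $|\imag v|\leq2\eps$ the real part of $e^v-1-v$ is at least $-\eps$, and it is at least $c(e^{\real v}+|\real v|)$ if $|\real v|\geq1/2$. Hence $|\chi_k|\leq CF_k^{1/2}e^{\eps F_k}$ on $G'$, and
\begin{equation}\label{chi}
|1-\chi_k|\leq Ce^{-cF_k}\ \text{ if }\rho\leq r_k+\tfrac32,\qquad|\chi_k|\leq Ce^{-cF(\rho)}\ \text{ if }\rho\geq r_k+\tfrac52 .
\end{equation}
For the last estimate we used that $F_ke^{\rho-r_k}\geq F(\rho)$ when $\rho\geq r_k$. Set
\[
u=\sum_kA_k\chi_kU_k,\qquad A_k=e^{-\sqrt\eps F_k}.
\]
By \eqref{U} and \eqref{chi} this is a holomorphic function on $G'$.

Fix a point of $G$ with $\rho=\rho_0$, and put $F=F(\rho_0)$ and $S=\{k:|r_k-\rho_0|\leq1\}$. On the polydisc about this point, \eqref{U} and \eqref{chi} give the following bounds:
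\begin{itemize}
\item if $k\in S$, then $|(1-\chi_k)U_k|\leq Ce^{-cF}$;
\item if $k\notin S$ and $r_k>\rho$, then $|\chi_kU_k|\leq C\exp(-ce^{r_k-\rho}F)$;
\item if $k\notin S$ and $\rho-\frac52\leq r_k<\rho$, then $|\chi_kU_k|\leq CF^{1/2}e^{(C\eps-c)F}$;
\item if $r_k<\rho-\frac52$, then $|\chi_kU_k|\leq Ce^{-cF}$, and there are at most $\rho/\eps$ such $k$.
\end{itemize}
So $u-\sum_{k\in S}A_kU_k=O_\eps(e^{-cF})$ on the polydisc. Let $J=\lfloor2/\eps\rfloor$. For large $R$, Cauchy's inequalities give at the centre
\begin{equation}\label{approx}
\Bigl|\partial^\alpha\Bigl(u-\sum_{k\in S}A_kU_k\Bigr)\Bigr|\leq e^{-c_1F},\qquad|\alpha|\leq J+m,
\end{equation}
with $c_1>0$ independent of $\eps$. In particular $f=D_t^JP_0u$ satisfies $|f|\leq C_\eps e^{-c_1F(\rho)}$ on $G$. By \eqref{U} we also have $|u|\leq C_\eps e^{-c\sqrt\eps F}$ on the polydisc. Therefore $g=(\partial^\alpha u)_{|\alpha|<J+m}$ is bounded on $G$.

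\emph{A lower bound for $g$.} Choose $k_0$ with $|r_{k_0}-\rho_0|\leq\eps$. The operator $Q=\prod_{k\in S\setminus\{k_0\}}(D_1-\lambda_k)$ has order at most $J$, and its coefficients are at most $C_\eps e^{J\rho_0}\leq e^{\eps F}$. It annihilates the other $U_k$, $k\in S$, and multiplies $U_{k_0}$ by a number of modulus at least $1$. At our point $\lambda_{k_0}|t-t_{k_0}|^q\leq C\eps F$. Hence \eqref{Y} and \eqref{approx} give
\[
\sum_{j<m}|Q\partial_t^ju|\geq ce^{-C\sqrt\eps F}-C_\eps e^{(\eps-c_1)F}.
\]
For small $\eps$ and large $R$ we conclude that
\begin{equation}\label{lower}
|g|\geq e^{-C\sqrt\eps F(\rho)}\qquad\text{on }G.
\end{equation}

\emph{Division.} The function $\psi=-c_1\real(e^rr^{-\sigma})$ is pluriharmonic, and $c_1F(\rho)/2\leq-\psi\leq c_1F(\rho)$ on $G$. Fix $\eps$ so small that $14C\sqrt\eps<c_1$, with $C$ from \eqref{lower}. Then $|f|^2|g|^{-14}e^{-\psi}$ is bounded. Since $g$ is bounded, Skoda's theorem gives
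\[
D_t^JP_0u=\sum_{|\alpha|<J+m}b_\alpha\,\partial^\alpha u,\qquad\int_G|b_\alpha|^2e^{c_1F(\rho)/2}<\infty .
\]
Now let constants depend on $\eps$. Each real point with $\rho>R+1$ and $|x_l|<1$ is the centre of a polydisc of radius $c\rho^{-\sigma}$ in $G$. By the mean value property and Cauchy's inequalities, each $v\in\{u,b_\alpha\}$ satisfies at such points
\[
|\partial^\beta v|\leq C^{|\beta|+1}\beta!\,\rho^{\sigma|\beta|}\exp(-e^{\rho/2}).
\]
So $v$, extended by zero to $t\leq0$, is smooth. Moreover $\rho^{\sigma j}\exp(-e^{\rho/2})\leq(C\log(j+e))^{\sigma j}$ for all $\rho>0$, as one sees by writing $\rho=2\log(j+e)+w$. Hence $v\in\E_{\cN^\sigma}$.

The operator $P=D_t^JP_0-\sum b_\alpha\partial^\alpha$ has the required properties. Finally, \eqref{lower} shows that $\supp u=\{t\geq0\}$ near the origin.
\end{proof}

We can now prove our main result.

\begin{Thm}\label{main}
Let $\M$ be a weight sequence such that $\E_\M$ is inverse closed, for example a regular one. Then Holmgren's theorem holds in $\E_\M$ if and only if \eqref{index} holds. If \eqref{index} fails, there is a counterexample with a scalar operator in three variables and a solution of class $\E_\M$.
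\end{Thm}
\begin{proof}
By Proposition \ref{inv} the left-hand side of \eqref{index} equals $\gamma(\M)$. If it is at most $1$, apply Corollary \ref{cor:uniq}. Otherwise there is $\sigma>1$ with $m_k^{1/k}\geq(\log k)^\sigma$ for all large $k$. Then $\E_{\cN^\sigma}\subseteq\E_\M$ and Theorem \ref{thm:non} applies.
\end{proof}

\begin{Rem}
By Theorem \ref{thm:uniq}, the order of the operator in Theorem \ref{thm:non} must tend to infinity as $\sigma\to1$. We do not claim that the exponent in Theorem \ref{thm:uniq} is optimal for a fixed order.
\end{Rem}

\section{Non-uniqueness in a quasianalytic class}\label{sec:qa}
Without inverse closedness, quasianalyticity does not imply Holmgren's theorem. The reason is that superpositions of functions from a single quasianalytic class can be far from quasianalytic. The lacunary construction below is in the spirit of Mandelbrojt's decomposition of a smooth function into two quasianalytic ones \cite{Ma}. In this section $|q|=|q_1|+|q_2|+|q_3|$ for $q\in\Z^3$.

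\begin{Lem}\label{super}
Let $b$ be a periodic vector-valued function on $\R^3$ with $|\hat b(q)|\leq Ce^{-|q|^{3/4}}$. Then there are a quasianalytic weight sequence $\M$ satisfying \eqref{dc}, a map $g:\R^3\to(-1,1)^6$ and a function $F$ on $\R^3\times(-1,1)^6$, both of class $\E_\M$, such that $b(x)=F(x,g(x))$.
\end{Lem}
\begin{proof}
For a series $H=\sum c_{q\beta}e^{iqx}y^\beta$ put
\[
\|H\|_j=\sum|c_{q\beta}|2^{|\beta|}(1+|q|)^j,\qquad\|H\|_*=\sum|c_{q\beta}|2^{|\beta|}e^{|q|^{1/4}}.
\]
The norm $\|\cdot\|_*$ is submultiplicative, and $\|H\|_j\leq(Cj)^{4j}\|H\|_*$ for $j\geq1$. We construct increasing integers $S_r$, $N_r$ and finite sums $F_r(x,y)$, $g_r(x)$, with frequencies $|q|\leq N_r$, such that
\[
F_r(x,g_r(x))=\sum_{|q|\leq S_r^2}\hat b(q)e^{iqx}.
\]
We start with $S_0=N_0=0$, $F_0=\hat b(0)$ and $g_0=0$. Below, $C_r$ depends only on the data of stage $r$.

Let $S=S_{r+1}$ be large, put $\delta=\exp(-S^{1/3})$ and
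\[
g_{r+1}=g_r+\delta\,(\cos Sx_l,\sin Sx_l)_{l=1,2,3}.
\]
The functions $Z_l^\pm=\delta^{-1}\bigl((y-g_r)_{2l-1}\pm i(y-g_r)_{2l}\bigr)$ equal $e^{\pm iSx_l}$ on the graph of $g_{r+1}$, and $\|Z_l^\pm\|_*\leq\exp(2S^{1/3})$. For $S_r^2<|q|\leq S^2$ write $q_l=\pm(Sp_l+p_l')$ with $p_l\geq0$ and $0\leq p_l'<S$. Put
\[
H_q=\prod_le^{\pm ip_l'x_l}(Z_l^\pm)^{p_l}.
\]
Then $H_q(x,g_{r+1}(x))=e^{iqx}$. Since $\sum p_l\leq|q|/S\leq S$, the frequencies of $H_q$ are at most $C_rS$, and
\[
\|H_q\|_*\leq\exp\bigl(|q|^{1/4}+2|q|S^{-2/3}\bigr)\leq\exp\bigl(3|q|^{2/3}\bigr).
\]
The trigonometric polynomial $T=F_r(x,g_{r+1}(x))-F_r(x,g_r(x))$ has frequencies at most $C_rS$. It satisfies $\|T\|_*\leq C_r\delta\exp((C_rS)^{1/4})$, which tends to $0$ as $S\to\infty$. We set
\[
F_{r+1}=F_r-T+\sum_{S_r^2<|q|\leq S^2}\hat b(q)H_q,\qquad N_{r+1}=\lceil C_rS\rceil .
\]
Choose $S$ so large that $2N_r<N_{r+1}\leq S^{9/8}$ and $\|T\|_*+\|g_{r+1}-g_r\|_*\leq2^{-r-2}\exp(-S_r^{3/2}/2)$.

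Then $\|F_{r+1}-F_r\|_*\leq C\exp(-S_r^{3/2}/2)$. So $F_r\to F$ and $g_r\to g$ in $\|\cdot\|_*$, with $\|g\|_*\leq\frac12$ and $F(x,g(x))=b(x)$. Moreover
\begin{equation}\label{tail}
\|F-F_r\|_*+\|g-g_r\|_*\leq C\exp\bigl(-N_r^{4/3}/2\bigr).
\end{equation}

Let $M_j=c\,(j!+\|F\|_j+\|g\|_j)$, with $c$ chosen so that $M_0=1$. A sum of logarithmically convex sequences is logarithmically convex, so $\M$ is a weight sequence. From $M_j\leq(Cj)^{4j}$ we get $M_{j+1}/M_j\leq(M_{2j}/M_j)^{1/j}\leq Cj^8$, which gives \eqref{dc}. Clearly $g\in\E_\M$. By Cauchy's inequalities in $y$ we have $|\partial_x^\alpha\partial_y^\beta F|\leq\beta!\,\|F\|_{|\alpha|}\leq CM_{|\alpha|+|\beta|}$, so $F\in\E_\M$.

Finally, for $j=N_r$ we have $\|F_r\|_j+\|g_r\|_j\leq C(1+j)^j$, while $\|F-F_r\|_j+\|g-g_r\|_j\leq C$ by \eqref{tail}. So $M_j^{1/j}\leq Cj$ for $j=N_r$. Since $M_j^{1/j}$ increases, each of the disjoint blocks $N_r/2<j\leq N_r$ contributes a fixed positive amount to $\sum M_j^{-1/j}$. Hence $\M$ is quasianalytic.
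\end{proof}

\begin{Thm}
There is a quasianalytic weight sequence $\M$ satisfying \eqref{dc} such that Holmgren's theorem fails in $\E_\M$. It fails for a scalar operator in nine variables and a solution that is a measure.
\end{Thm}
\begin{proof}
Take $P=P_1(x,\partial)+\sum b_\alpha\partial^\alpha$ and $u$ from Theorem \ref{thm:non} with $\sigma=2$. Here $x\in\R^3$ now includes $t$, and $P_1$ is the principal part. The $b_\alpha$ belong to the Gevrey class of order $5/4$. After multiplying them by a cut-off function of that class, equal to $1$ near the origin, we can extend them periodically. Their Fourier coefficients are then $O(e^{-c|q|^{4/5}})$, so Lemma \ref{super} gives $b_\alpha(x)=F_\alpha(x,g(x))$.

The vector fields $X_l=\partial_{x_l}+\sum_j(\partial_{x_l}g_j)\partial_{y_j}$ become $\partial_{x_l}$ in the coordinates $(x,y-g(x))$. The operator
\[
\tilde P=P_1(x,X)+\sum_\alpha F_\alpha(x,y)X^\alpha
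\]
has coefficients in $\E_\M$, because this class is an algebra closed under differentiation. The hyperplane $t=0$ is non-characteristic for $\tilde P$. Near $(0,g(0))$ the measure $\tilde u=u(x)\,\delta(y-g(x))$ satisfies $\tilde P\tilde u=(Pu)(x)\,\delta(y-g(x))=0$. It vanishes for $t<0$, but $(0,g(0))\in\supp\tilde u$.
\end{proof}

\begin{Rem}
For an arbitrary weight sequence we have shown that Holmgren's theorem holds if $\gamma(\M)\leq1$ and fails if \eqref{index} fails. We do not know whether $\gamma(\M)\leq1$ is also necessary when $\E_\M$ is not inverse closed.
\end{Rem}

\end{document}
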